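\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vare}{\varepsilon}

\title[Stable complexity of hyperbolic manifolds]{A short proof of the gap between \\ stable complexity and simplicial volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma_\infty(M)$ and $\|M\|$ be the stable $\Delta$-complexity and the simplicial volume of a closed hyperbolic manifold $M$ of dimension $n\geqslant 4$. Francaviglia, Frigerio and Martelli proved that $\|M\|\leqslant C_n\sigma_\infty(M)$, where $C_n<1$ depends only on $n$.

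We give a short proof of their theorem. After straightening a triangulation, we assign each point of $M$ to exactly one of the simplices that cover it, and we show that at least one simplex in six receives definitely less than the maximal volume. The argument also applies to fundamental cycles with arbitrary coefficients.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{triangulation} of a closed $n$-manifold $M$ is, in this note, a description of $M$ as a finite set of $n$-simplices whose facets are identified in pairs by affine maps. The least possible number of $n$-simplices is the \emph{$\Delta$-complexity} $\sigma(M)$. The \emph{stable $\Delta$-complexity}, which goes back to Milnor and Thurston \cite{MT}, is
$$\sigma_\infty(M)=\inf\left\{\frac{\sigma(N)}{d}\ :\ N\to M \text{ is a covering of finite degree } d\right\}.$$
It is an upper bound for Gromov's simplicial volume $\|M\|$, and the bound is sharp for hyperbolic surfaces. Our purpose is to give a simple proof of the following result of Francaviglia, Frigerio and Martelli.

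\begin{teo}[\cite{FFM}]\label{main:teo}
For each $n\geqslant 4$ there exists $C_n<1$ such that all closed hyperbolic $n$-manifolds $M$ satisfy
$$\|M\|\leqslant C_n\,\sigma_\infty(M).$$
\end{teo}

The reason for the gap was identified in \cite{FFM}: if $n\geqslant 4$, regular ideal simplices do not close up around a \emph{ridge}, that is, a face of codimension two. Suppose that a triangulation is geodesic, and call a simplex big if its volume is almost maximal and small otherwise. Then every ridge lies in a bounded number of big simplices and in at least one small simplex, so a definite proportion of the simplices is small.

This count is outlined in \cite{FFM}, where it is also pointed out that both properties of ridges fail for the straightening of an arbitrary triangulation, because big simplices may wind many times around a ridge. The proof given there therefore singles out the ridges where this happens, measures the overlaps in balls centered at their incenters, and concludes with three separate estimates. It relies on a study of incenters and inradii and on results of Luo \cite{Luo} about volumes of degenerating simplices. Frigerio, L\"oh, Pagliantini and Sauer \cite{FLPS} later adapted this strategy to the integral foliated simplicial volume. These are the only earlier proofs we know of.

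We keep the angle obstruction and the count of \cite{FFM}, and change the meaning of ``big''. We divide $M$ into disjoint shares, one inside each straightened simplex, and call a simplex big when \emph{its share} has almost maximal volume. The two properties of ridges then hold for every triangulation, and the count alone proves the theorem. Orientations, incenters and the estimates for winding ridges are no longer needed.

A second simplification concerns the geometry. We only ever compare simplices with a common ridge, and these can be enlarged simultaneously to ideal simplices with a vertex at $\infty$. The problem becomes Euclidean, and one elementary integral inequality replaces the results of \cite{Luo}. Apart from textbook facts, we use only the two classical theorems stated in Subsection~\ref{classical:sub}, which are also used in \cite{FFM}.

\subsection*{Structure of the paper}
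Section \ref{prel:sec} recalls these theorems and the straightening. Theorem \ref{main:teo} is proved in Section \ref{higher:sec}. In Section \ref{final:sec} we deduce its analogue for the stable integral simplicial volume.

\section{Preliminaries}\label{prel:sec}

Throughout the paper $M=\Gamma\backslash\matH^n$ is a closed connected hyperbolic manifold, not necessarily orientable, and $p\colon\matH^n\to M$ is the projection.

\subsection{Geodesic simplices and simplicial volume}\label{classical:sub}
A \emph{geodesic $n$-simplex} is a list of $n+1$ points of $\matH^n\cup\partial\matH^n$, its \emph{vertices}, together with their convex hull. It is \emph{degenerate} if it has zero volume, \emph{ideal} if the vertices are in $\partial \matH^n$, and \emph{regular} if isometries realize all permutations of the vertices. Deleting one vertex gives a \emph{facet} and deleting two gives a \emph{ridge}. Faces are considered equal when they have the same vertices up to order. Thus a simplex has at most $\binom{n+1}{2}$ ridges, and exactly that many if it is nondegenerate.

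We write $v_n$ for the volume of a nondegenerate regular ideal $n$-simplex, which is finite for $n\geqslant 2$.

\begin{teo}[Haagerup and Munkholm \cite{HM}]\label{HM:teo}
For $n\geqslant 2$, every geodesic $n$-simplex has volume at most $v_n$, and only regular ideal simplices attain this value.
\end{teo}

The \emph{simplicial volume} $\|M\|$ is the infimum of $\sum|a_i|$ over the real singular cycles $\sum a_is_i$ representing the fundamental class. If $M$ is not orientable, one takes half of the value on the orientation covering.

\begin{teo}[Gromov \cite{Gro}, Thurston \cite{Thu}]\label{GT:teo}
For $n\geqslant 2$ we have $\|M\|=\vol(M)/v_n$.
\end{teo}

\subsection{Straightening}
Let $s$ be a singular simplex in $\matH^n$ with vertices $x_0,\ldots,x_k$. In the hyperboloid model, its \emph{straightening} $s^\st$ sends the point with barycentric coordinates $(q_0,\ldots,q_k)$ to the point of $\matH^n$ on the ray through $\sum q_jx_j$. The image of $s^\st$ is the convex hull of the $x_j$. Straightening commutes with isometries, with restriction to faces, and with reordering of the vertices.

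We will retain only two features of a straightened triangulation.

\begin{defn}
Let $\Delta_1,\ldots,\Delta_t$ be geodesic $n$-simplices with vertices in $\matH^n$, possibly degenerate. Consider the family of their translates $\gamma\Delta_i$, indexed by $(\gamma,i)\in\Gamma\times\{1,\ldots,t\}$; members with different indices always count as different. This family is a \emph{straight system of size $t$} for $M$ if
\begin{itemize}
\item[(S1)] its members cover $\matH^n$, and
\item[(S2)] each facet of a nondegenerate member is a facet of another member.
\end{itemize}
\end{defn}

\begin{lemma}\label{system:lemma}
If $M$ has a triangulation with $t$ simplices, then it has a straight system of size $t$.
\end{lemma}
\begin{proof}
Lift the triangulation to $\matH^n$. Its $n$-simplices are parametrized by the maps $\gamma\circ s_i$, where $\gamma\in\Gamma$ and $s_1,\ldots,s_t$ are lifts of the simplices of $M$. Let $\Delta_i$ be the geodesic simplex with the same vertices as $s_i$.

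The straightenings of the $\gamma\circ s_i$ agree along glued faces, so they define a $\Gamma$-equivariant map $\matH^n\to\matH^n$ with image $\bigcup\gamma\Delta_i$. Moving points along geodesics gives an equivariant homotopy from this map to the identity. The induced map $M\to M$ has therefore nonzero degree modulo $2$ and is onto, which gives (S1).

Each facet of the lifted triangulation is glued to a second facet with the same vertices. No two facets of a nondegenerate member have the same vertices, so in that case the second facet belongs to another member. This gives (S2).
\end{proof}

\section{Dimension at least four}\label{higher:sec}

In this section we prove the following estimate.

\begin{teo}\label{system:teo}
For each $n\geqslant 4$ there exists $C_n<1$ such that, whenever a closed hyperbolic $n$-manifold $M$ has a straight system of size $t$,
$$\vol(M)\leqslant C_nv_nt.$$
\end{teo}

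Theorem \ref{main:teo} follows at once. Indeed, if $N\to M$ is a covering of degree $d$, then Theorem \ref{GT:teo}, Lemma \ref{system:lemma} and Theorem \ref{system:teo} give
$$\|M\|=\frac{\vol(N)}{d\,v_n}\leqslant C_n\frac{\sigma(N)}{d}.$$

\subsection{The volume of an ideal simplex}
We use the half-space model $\matH^n=\matR^{n-1}\times(0,\infty)$. Given a nondegenerate Euclidean $(n-1)$-simplex $\tau\subset\matR^{n-1}$, let $\Delta(\tau)$ be the ideal simplex spanned by $\infty$ and the vertices of $\tau$. If $\tau$ has circumcenter $c$ and circumradius $\rho$, then
\begin{equation}\label{chimney:eq}
\Delta(\tau)\cap\matH^n=\left\{(x,y)\in\matH^n\ :\ x\in\tau,\ \ y^2\geqslant \rho^2-|x-c|^2\right\}.
\end{equation}

The next lemma is a case of the known fact that simplices of almost maximal volume are almost regular \cite{FFM}. We prove it directly, by means of the comparison between an ideal simplex and its bottom facet that is used in \cite[Section 6.1]{Thu} and \cite{HM} to bound $v_n$.

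\begin{lemma}\label{regular:lemma}
Let $n\geqslant 3$. If $\vol(\Delta(\tau_m))\to v_n$, then the ratio between the longest and the shortest edge of $\tau_m$ tends to $1$.
\end{lemma}
\begin{proof}
Similarities of $\matR^{n-1}$ extend to isometries of $\matH^n$, so we may suppose that every $\tau_m$ is inscribed in the unit sphere. By compactness, it suffices to show that if the vertices of $\tau_m$ converge, then their limits span a nondegenerate regular simplex $\tau$.

Set $h(x)=\sqrt{1-|x|^2}$. We have
$$(n-1)\vol(\Delta(\tau_m))=\int_{\tau_m}h^{1-n}\,dx,\qquad\qquad \int_{\tau_m}h^{-n}\,dx\leqslant v_{n-1}.$$
The equality is obtained by integrating $y^{-n}\,dx\,dy$ over \eqref{chimney:eq}. The inequality holds because $h^{-n}dx$ is the volume element of the Klein model of $\matH^{n-1}$, in which $\tau_m$ is a geodesic simplex. Fix $\delta>0$. Since $h^{1-n}\leqslant\delta h^{-n}$ wherever $h<\delta$, we get
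$$(n-1)\vol(\Delta(\tau_m))\leqslant\int_{\tau_m\cap\{h\geqslant\delta\}}h^{1-n}\,dx+\delta v_{n-1}.$$
The integrand is now bounded, and the indicator function of $\tau_m$ converges almost everywhere to that of $\tau$. Letting first $m\to\infty$ and then $\delta\to0$ yields
$$(n-1)v_n\leqslant\int_\tau h^{1-n}\,dx.$$
Hence $\tau$ is nondegenerate and $\vol(\Delta(\tau))\geqslant v_n$, so $\Delta(\tau)$ is regular by Theorem \ref{HM:teo}. Each permutation of the vertices of $\tau$ is then induced by an isometry of $\matH^n$ fixing $\infty$, that is, by a similarity of $\matR^{n-1}$. This similarity preserves $\tau$ and so has ratio $1$. Therefore $\tau$ is regular.
\end{proof}

\subsection{Simplices around a ridge}
The constant $C_n$ comes from the following statement, in which no manifold is involved.

\begin{prop}\label{ridge:prop}
For each $n\geqslant4$ there exists $\vare_n\in(0,v_n)$ with the following property. Let $\Delta_1,\ldots,\Delta_k$, with $k\geqslant 1$, be geodesic $n$-simplices with a common ridge $E$. Suppose that there are pairwise disjoint Borel sets $P_i\subset\Delta_i$ with $\vol(P_i)>v_n-\vare_n$. Then
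\begin{enumerate}
\item $k\leqslant5$, and
\item some $\Delta_i$ has a facet containing $E$ that is not a facet of any $\Delta_j$ with $j\neq i$.
\end{enumerate}
\end{prop}
\begin{proof}
Otherwise there is a sequence of counterexamples with constants $\vare\to0$; we omit the index of the sequence from the notation. After discarding simplices and passing to a subsequence, we may assume that $k$ is constant, and that either $k=6$ or (2) fails for every term. All the simplices have positive volume and are thus nondegenerate.

We first make the simplices ideal. Use the Klein model with the origin in the relative interior of $E$, and replace every vertex $x$ of every $\Delta_i$ with $x/|x|$. The origin is a convex combination of the old vertices of $E$, hence also of the new ones. So each new simplex contains the segments from the origin to its vertices, and therefore contains the old simplex and the set $P_i$. Common faces remain common faces, so all our assumptions are preserved.

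Next we pass to a Euclidean limit. The ridge $E$ has $n-1\geqslant3$ vertices. In the half-space model, place three of them at $\infty$, at $0$ and at a fixed unit vector. Then $\Delta_i=\Delta(\tau_i)$, where $\tau_1,\ldots,\tau_k\subset\matR^{n-1}$ share a face of codimension two, which has an edge of length $1$ starting at $0$. By Lemma \ref{regular:lemma}, the lengths of all the edges of the $\tau_i$ tend to $1$. Along a subsequence, the $\tau_i$ thus converge to regular simplices $T_1,\ldots,T_k$ with unit edges and a common face $e$ of codimension two.

The $T_i$ have disjoint interiors. Suppose indeed that a closed ball $B$ lies in the interiors of $T_i$ and $T_j$, with $i\neq j$. Far enough in the sequence, $\tau_i$ and $\tau_j$ contain $B$ and, like their limits, have circumradius less than $1$. By \eqref{chimney:eq}, the intersection $\Delta_i\cap\Delta_j$ then contains the fixed set $B\times[1,\infty)$, which has positive volume. This is impossible, because $P_i\cap P_j=\emptyset$ gives
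$$\vol(\Delta_i\cap\Delta_j)\leqslant\vol(\Delta_i\setminus P_i)+\vol(\Delta_j\setminus P_j)<2\vare\to0.$$

Finally we compare angles. Take a small $2$-disc orthogonal to $e$ and centered at the barycenter of $e$. The $T_i$ meet it in $k$ sectors with disjoint interiors. The angle $\alpha$ of each sector is the dihedral angle of a regular Euclidean $(n-1)$-simplex, so
$$\cos\alpha=\frac1{n-1},\qquad\qquad\frac\pi3<\alpha<\frac\pi2.$$
From $k\alpha\leqslant2\pi$ we get $k\leqslant5$, hence (2) fails for every term of the sequence. In the limit, each side of each sector is then a side of another sector. It follows that the sectors fill the disc, and $k\alpha=2\pi$. The bounds on $\alpha$ force $k=5$. But $\cos(2\pi/5)=(\sqrt5-1)/4$ is irrational, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{system:teo}}
Let $\{\gamma\Delta_i\}$ be a straight system of size $t$ for $M$. We begin by choosing Borel sets $P_i\subset\Delta_i$, the \emph{shares}, such that
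$$p\colon P_1\sqcup\ldots\sqcup P_t\longrightarrow M$$
is a bijection. To do so, write the disjoint union $\Delta_1\sqcup\ldots\sqcup\Delta_t$ as a union of compact sets $K_1,\ldots,K_l$ on each of which $p$ is injective, and keep from each $K_j$ only the points that project outside $p(K_1\cup\ldots\cup K_{j-1})$. By (S1), each point of $M$ has exactly one preimage among the points kept.

Since $\Gamma$ acts freely and $p$ is a local isometry, the sets $\gamma P_i\subset\gamma\Delta_i$ are pairwise disjoint and
\begin{equation}\label{sum:eq}
\vol(M)=\vol(P_1)+\ldots+\vol(P_t).
\end{equation}
Say that the member $\gamma\Delta_i$ is \emph{big} if $\vol(P_i)>v_n-\vare_n$, and \emph{small} otherwise. Big members are nondegenerate. Let $t_b$ and $t_s$ be the numbers of big and small members among $\Delta_1,\ldots,\Delta_t$.

Let $E$ be a ridge of a big member. We claim that
\begin{itemize}
\item[(a)] $E$ is a ridge of at most five big members;
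\item[(b)] $E$ is a ridge of at least one small member.
\end{itemize}
Part (1) of Proposition \ref{ridge:prop} gives (a). Part (2), applied to all the big members with ridge $E$, shows that one of them has a facet containing $E$ which is a facet of no other big member. By (S2) it is a facet of a small member, and (b) follows.

Now set $r=\binom{n+1}2$, and let $q$ be the number of $\Gamma$-orbits of ridges of big members. There are $rt_b$ pairs $(i,E')$ such that $\Delta_i$ is big and $E'$ is a ridge of $\Delta_i$. If $\gamma E'=E$, then $\gamma\Delta_i$ is a big member with ridge $E$, and its index $(\gamma,i)$ determines the pair $(i,E')$. So by (a) each orbit accounts for at most five pairs, and $rt_b\leqslant5q$. By (b) each orbit contains a ridge of some small $\Delta_i$, so $q\leqslant rt_s$. Therefore $t_b\leqslant5t_s$, that is, $t_s\geqslant t/6$.

From \eqref{sum:eq} and Theorem \ref{HM:teo} we conclude that
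$$\vol(M)\leqslant t_bv_n+t_s(v_n-\vare_n)\leqslant\left(v_n-\frac{\vare_n}6\right)t.$$
This proves the theorem with
$$C_n=1-\frac{\vare_n}{6v_n}<1. \eqno\qed$$

\section{Concluding remarks}\label{final:sec}

\subsection{Stable integral simplicial volume}
Let $M$ be oriented, and let $\|M\|^\matZ$ be the minimum of $\sum|a_i|$ over its integral fundamental cycles $\sum a_is_i$. The \emph{stable integral simplicial volume} $\|M\|_\infty^\matZ$ is the infimum of $\|N\|^\matZ/d$ over all coverings $N\to M$ of finite degree $d$. The analogue of Theorem \ref{main:teo} for this invariant is also due to Francaviglia, Frigerio and Martelli \cite{FFM}. Since a straight system carries neither signs nor coefficients, we obtain it in a form that covers the weightless simplicial volumes of L\"oh \cite{Loeh} as well.

\begin{teo}
Let $M$ be a closed oriented hyperbolic manifold of dimension $n\geqslant4$, and let $R$ be a nonzero commutative ring with unit. If $z=\sum_{i=1}^ta_is_i$ is a fundamental cycle of $M$ with coefficients in $R$, then $\|M\|\leqslant C_nt$. In particular,
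$$\|M\|\leqslant C_n\|M\|_\infty^\matZ.$$
\end{teo}
\begin{proof}
We may assume that the $s_i$ are distinct and the $a_i$ are nonzero. Let $\Delta_i$ be spanned by the vertices of a lift $\widetilde s_i$ of $s_i$. We check that $\{\gamma\Delta_i\}$ is a straight system.

Straightening is chain homotopic to the identity (see \cite[Section 6.1]{Thu}), so the fundamental class has a representative supported in $\bigcup p(\Delta_i)$. Since $H_n(M\setminus\{x\};R)=0$ for every $x\in M$, this union is the whole of $M$, and (S1) holds.

Since $\partial z=0$, each face $\partial_js_i$ equals a face $\partial_{j'}s_{i'}$ with $(i',j')\neq(i,j)$. Thus $\partial_j\widetilde s_i=\gamma\circ\partial_{j'}\widetilde s_{i'}$ for some $\gamma\in\Gamma$. If $\Delta_i$ is nondegenerate its facets are distinct, so $(\gamma,i')\neq(1,i)$, and (S2) holds.

Theorems \ref{system:teo} and \ref{GT:teo} now give $\|M\|\leqslant C_nt$. For $R=\matZ$ we have $t\leqslant\sum|a_i|$, hence $\|M\|\leqslant C_n\|M\|^\matZ$. Applying this to the finite coverings of $M$ proves the last assertion.
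\end{proof}

\subsection{The constant and the dimension}
As in \cite{FFM}, the number $\vare_n$ is produced by compactness, so we do not obtain a numerical value for $C_n$. Any explicit constant in Proposition \ref{ridge:prop}, which is a problem about at most six ideal simplices, would provide one. That proposition is also the only step that requires $n\geqslant4$. It is false for $n=3$, where six regular ideal tetrahedra fit exactly around an edge.

\begin{thebibliography}{9}

\bibitem{FFM}
S.~Francaviglia, R.~Frigerio, B.~Martelli, \emph{Stable complexity and simplicial volume of manifolds}, J. Topol. \textbf{5} (2012), 977--1010; {\tt arXiv:1201.0660}.

\bibitem{FLPS}
R.~Frigerio, C.~L\"oh, C.~Pagliantini, R.~Sauer, \emph{Integral foliated simplicial volume of aspherical manifolds}, Israel J. Math. \textbf{216} (2016), 707--751; {\tt arXiv:1506.05567}.

\bibitem{Gro}
M.~Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

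\bibitem{HM}
U.~Haagerup, H.~J.~Munkholm, \emph{Simplices of maximal volume in hyperbolic $n$-space}, Acta Math. \textbf{147} (1981), 1--11.

\bibitem{Loeh}
C.~L\"oh, \emph{Simplicial volume with $\mathbb{F}_p$-coefficients}, {\tt arXiv:1808.09497}.

\bibitem{Luo}
F.~Luo, \emph{Continuity of the volume of simplices in classical geometry}, Commun. Contemp. Math. \textbf{8} (2006); {\tt arXiv:math/0412208}.

\bibitem{MT}
J.~Milnor, W.~Thurston, \emph{Characteristic numbers of $3$-manifolds}, Enseign. Math. \textbf{23} (1977), 249--254.

\bibitem{Thu}
W.~P.~Thurston, \emph{The geometry and topology of $3$-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
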